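\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{construction}[proposition]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\gtop}{g_4^{\operatorname{top}}}
\newcommand{\csum}{\mathbin{\#}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Stably slice disks from Seifert hypersurfaces}
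\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Nagel proved that a knot with Arf invariant zero and topological $4$--genus $g$ bounds a nullhomologous locally flat disk in $D^4 \csum g\, S^2 \times S^2$. We give a short proof that uses no spin structures, bordism groups or comparisons of framings. The surgery curves are found in the mod~$2$ homology of a Seifert hypersurface, and the effect of each surgery is read off from one linking number.
\end{abstract}
\maketitle

\section{Introduction}

The genus of a surface in a $4$--manifold can often be lowered at the cost of adding $S^2 \times S^2$ summands to the manifold. A classical instance is Freedman and Kirby's proof of Rochlin's theorem~\cite{FK}. This article concerns the rate of exchange for surfaces bounded by a knot.

Set $W_n := D^4 \csum n\, S^2 \times S^2$. A properly embedded oriented surface in $W_n$ is \emph{nullhomologous} if its class in $H_2(W_n,\partial W_n;\Z)$ is zero. The \emph{stabilizing number} $\sn(K)$ of a knot $K \subset S^3$ is the least $n$ for which $K$ bounds a nullhomologous locally flat disk in $W_n$. It is finite exactly when $\Arf(K)=0$; see~\cite{Robertello, COT, Schneiderman}.

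\medbreak
Conway and Nagel introduced $\sn(K)$ and proved that it is at most the topological $4$--genus whenever $\Arf(K)=0$~\cite[Theorem~5.15]{CN}. We reprove this theorem; their lower bounds on $\sn(K)$ are separate results and are not treated here. Since we argue by induction, it is natural to let the surface start in any $W_n$.

\begin{customthm}{\ref{thm:Main}}
Let $K$ be a knot with $\Arf(K)=0$. If $K$ bounds a nullhomologous locally flat surface of genus $g$ in $W_n$, then $\sn(K) \leq n+g$. In particular,
\[ \sn(K) \leq \gtop(K). \]
\end{customthm}

Here is an outline. The given surface $\Sigma$ and a Seifert surface $F$ together bound a $3$--manifold $V$. Linear algebra provides a nonseparating curve $a \subset \Sigma$ that is homologous mod~$2$ in $V$ to a curve $c \subset F$ with even self-linking. Surgery on $a$ lowers the genus of $\Sigma$ and adds a $2$--handle to $V$, so the new surface is again nullhomologous. The ambient manifold gains an $S^2$--bundle over $S^2$ as a summand. Pushing $V$ off itself shows that the homology class dual to the fiber has square $\lk(c,c^+)=0$ mod~$2$, so this bundle is $S^2 \times S^2$.

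\begin{remark}
Surgering curves on $\Sigma$ is also the plan of~\cite{CN}, which follows~\cite{FK}, and $V$ appears in~\cite[Construction~5.9]{CN}. There it is used to give $\Sigma$ a stable framing. Spin bordism then identifies the Arf invariant of the resulting quadratic form with $\Arf(K)$, and a symplectic basis of curves is adapted to this form. Finally the curves are given caps, the framings from the caps are compared with those from $V$, and the disk is intersected with a basis of second homology. We need none of these steps, because the only quadratic form we use is the Seifert form of $F$.

Pushing chains off $V$ is the idea of Levine's proof that slice knots are algebraically slice~\cite{Levine}. We use it to construct a disk instead of obstructing one. Our surgery changes the exterior of $\Sigma$ by attaching the product of a $2$--handle and a circle, a device that is familiar from, e.g.,~\cite{Litherland}.
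\end{remark}

Section~\ref{sec:Hypersurfaces} constructs the hypersurface $V$ and the curve $a$. Section~\ref{sec:Surgery} carries out the surgery and proves Theorem~\ref{thm:Main}.

\section{Seifert hypersurfaces}\label{sec:Hypersurfaces}

After listing the standard results on which we rely in Section~\ref{sub:Background}, we locate the surgery curve in Section~\ref{sub:Curve}. Surfaces in $W_n$ are always compact, connected, oriented, properly embedded and locally flat.

\subsection{Background on $4$--manifolds and the Arf invariant}\label{sub:Background}
We use three foundational facts. They are elementary in the smooth category, and the proof in~\cite{CN} depends on them as well.
\medbreak

\begin{enumerate}
\item[(A)] \emph{Normal bundles.} A surface $\Sigma \subset W_n$ has a normal vector bundle~\cite[Theorem~9.3]{FQ}. If $\partial \Sigma \neq \emptyset$, this bundle is trivial, so $\Sigma$ has a neighborhood $\Sigma \times \R^2$.

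\item[(B)] \emph{Transversality.} Call a map $f$ from a compact manifold to $S^1$ \emph{transverse} if $V=f^{-1}(1)$ is a proper codimension one submanifold with a neighborhood $V \times [-\varepsilon,\varepsilon]$ on which $f(x,t)=e^{it}$. If $E$ is a compact $4$--manifold, then a map $E \to S^1$ that is transverse on $\partial E$ is homotopic rel $\partial E$ to a transverse map. For small $\varepsilon$, the product neighborhood can be chosen to extend the given one in $\partial E$. See~\cite[Section~9.5]{FQ} and~\cite[Chapter~10]{FNOP}.

\item[(C)] \emph{Surgery on a circle.} Surgery along an embedding $S^1 \times \R^3 \hookrightarrow \Int W_n$ yields, up to homeomorphism rel boundary, the connected sum of $W_n$ with one of the two $S^2$--bundles over $S^2$. For smooth embeddings this is~\cite[Proposition~5.2.3]{GS}. Any embedding can be made smooth near $S^1 \times \{0\}$ by an ambient isotopy, since $0$-- and $1$--handles can be smoothed~\cite[Theorem~8.1]{FQ}.
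\end{enumerate}
The nontrivial bundle in (C) has a section of odd self-intersection.

We use the classical definition of the Arf invariant~\cite[Chapter~10]{Lickorish}. Let $F$ be any Seifert surface for $K$, and write $c^+$ for the push-off of a curve $c \subset F$. Then $\Arf(K)$ is the Arf invariant of the quadratic form
\[ q \colon H_1(F;\Z_2) \to \Z_2, \qquad q(c)=\lk(c,c^+) \bmod 2. \]
Thus $\Arf(K)=0$ if and only if $q$ vanishes on a subspace $P$ that is \emph{Lagrangian}, meaning that $P$ equals its orthogonal complement for the intersection form of $F$.

\subsection{Choosing the surgery curve}\label{sub:Curve}
Fix a nullhomologous surface $\Sigma \subset W_n$ of genus $g$ with boundary $K$. The first lemma is well known, and we include its proof for completeness.
\medbreak

\begin{lemma}\label{lem:Hypersurface}
There is a tubular neighborhood $\Sigma \times D^2$, with exterior $E \subset W_n$, and a compact oriented $3$--manifold $V \subset E$ such that
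\begin{enumerate}
\item $\partial V = F \cup (\Sigma \times \{1\})$, where $F = V \cap S^3$ is a Seifert surface for the longitude $K \times \{1\}$;
\item the inclusion of $V$ extends to an embedding $V \times [0,\varepsilon] \hookrightarrow E$ that meets $S^3$ in $F \times [0,\varepsilon]$ and sends $((x,1),t)$ to $(x,e^{it})$ for all $x \in \Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\Sigma \times D^2$ using (A). The Thom class in $H^2(W_n,E;\Z)$ maps to the Poincar\'e dual of $\Sigma$ in $H^2(W_n;\Z)$, which is zero. It therefore comes from $H^1(E;\Z)$, so some map $f \colon E \to S^1$ has degree one on a meridian. On $\Sigma \times S^1$, this map is homotopic to $(x,w) \mapsto u(x)w$ for some $u \colon \Sigma \to S^1$. After changing the trivialization by $u$, we may assume that $f$ is the projection there.

Now $f$ is constant on $K \times \{1\}$, so this longitude bounds a Seifert surface $F$ in the knot exterior $X_K = E \cap S^3$. The Pontryagin--Thom map of $F$ and the projection $\Sigma \times S^1 \to S^1$ combine to a transverse map $\partial E \to S^1$, under which $1$ has preimage $F \cup (\Sigma \times \{1\})$. This map and $f|_{\partial E}$ define the same cohomology class on $X_K$ and on $\Sigma \times S^1$. These two pieces have connected intersection, so the maps are homotopic. Hence our map extends over $E$. Make the extension transverse by (B), and let $V$ be the preimage of $1$. It is two-sided in $E$, and so orientable.
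\end{proof}

From now on we regard $\Sigma$ as part of $\partial V$ by identifying it with $\Sigma \times \{1\}$. The next lemma is where the hypothesis on the Arf invariant enters.

\begin{lemma}\label{lem:Curve}
If $\Arf(K)=0$ and $g>0$, then there are simple closed curves $a \subset \Int \Sigma$ and $c \subset \Int F$ such that $a$ is nonseparating, $q(c)=0$, and $[a]=[c]$ in $H_1(V;\Z_2)$.
\end{lemma}
\begin{proof}
We work with $\Z_2$ coefficients and take orthogonal complements in the nonsingular intersection form on $H_1(\partial V)=H_1(F) \oplus H_1(\Sigma)$. Let $L$ be the kernel of $H_1(\partial V) \to H_1(V)$. Poincar\'e duality identifies $L$ with the image of $H^1(V) \to H^1(\partial V)$, which is the annihilator of $L$. Thus $L^\perp=L$. Let $P \subset H_1(F)$ be a Lagrangian on which $q$ vanishes, so that $P^\perp = P \oplus H_1(\Sigma)$.

We look for an element $c+a \in L$ with $c \in P$ and $0 \neq a \in H_1(\Sigma)$. Pick any nonzero $b \in H_1(\Sigma)$. If $b \in L+P$, then we can take $a=b$. Otherwise $b$ pairs nontrivially with some element $c+a$ of
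\[ (L+P)^\perp = L \cap \big(P \oplus H_1(\Sigma)\big). \]
Then $a \cdot b=1$, and so $a \neq 0$.

On a connected oriented surface with one boundary component, a nonzero mod~$2$ class lifts to a primitive integral class, and so is represented by a nonseparating simple closed curve~\cite[Proposition~6.2]{FM}. Represent $a$ and $c$ in this way, using a small circle if $c=0$.
\end{proof}

\section{Trading genus for stabilizations}\label{sec:Surgery}

In this section, we surger $W_n$, $\Sigma$ and $V$ simultaneously and then identify the new ambient manifold. We assume that $\Arf(K)=0$ and $g>0$, and we keep the notation of Lemmas~\ref{lem:Hypersurface} and~\ref{lem:Curve}.
\medbreak

\begin{construction}\label{const:Surgery}
Let $A = a \times [-1,1] \subset \Int \Sigma$ be an annular neighborhood of~$a$. Write $R$ for the $3$--ball $[-1,1] \times D^2$, so that $A \times D^2 = a \times R$ is a tubular neighborhood of $a$ in $W_n$. Let $\Delta$ be an abstract $2$--disk with boundary $a$, and set
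\[ W' := \big(W_n \sm \Int(a \times R)\big) \cup (\Delta \times \partial R). \]
The exterior $E$ is untouched by this surgery. The piece that was glued in is
\[ \Delta \times \partial R = \big(\Delta \times \{\pm 1\} \times D^2\big) \cup \big(\Delta \times [-1,1] \times S^1\big). \]
The first part shows that
\[ \Sigma' := (\Sigma \sm \Int A) \cup \big(\Delta \times \{\pm 1\} \times \{0\}\big) \]
has a neighborhood $\Sigma' \times D^2$ in $W'$, and so is locally flat. It has boundary $K$, and since $a$ is nonseparating, it is connected of genus $g-1$. The second part contains a $2$--handle attached to $V$ along $A$, and we set
\[ V' := V \cup \big(\Delta \times [-1,1] \times \{1\}\big). \]
This is a compact orientable $3$--manifold with boundary $F \cup (\Sigma' \times \{1\})$. As $F$ lies in $\partial W'$, the surface $\Sigma'$ is nullhomologous. Finally, rotating the last coordinate of the handle extends the embedding of Lemma~\ref{lem:Hypersurface}(2) to an embedding $V' \times [0,\varepsilon] \hookrightarrow W'$, which still meets $S^3$ in $F \times [0,\varepsilon]$.
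\end{construction}

It remains to decide which of the two bundles in (C) has been added.

\begin{proposition}\label{prop:Even}
The manifold $W'$ is homeomorphic to $W_{n+1}$ rel boundary.
\end{proposition}
\begin{proof}
All chains and homology groups have $\Z_2$ coefficients. Cap off $W_n$ and $W'$ with a $4$--ball $B$ to obtain closed manifolds $X$ and $X'$. By (C), it suffices to show that $x \cdot x=0$ for all $x \in H_2(X')$.

Since $[a]=[c]$ in $H_1(V)$, there is a $2$--chain in $V$ with boundary $a+c$. Adding the core $\Delta \times \{0\} \times \{1\}$ of the new handle gives a $2$--chain $T$ in $V'$ with $\partial T=c$. Choose a properly embedded surface $C \subset B$ bounded by $c$, and consider the cycle $z:=T+C$.

\begin{claim}
We have $z \cdot z = q(c)$.
\end{claim}
Let $T^+$ be the copy of $T$ in $V' \times \{\varepsilon\}$. It is disjoint from $T$, and its boundary is $c^+$. Choose a properly embedded surface $C^+ \subset B$ that is bounded by $c^+$ and transverse to $C$, and set $z^+:=T^+ +C^+$. The chain $T \times [0,\varepsilon]$ is a homology from $z+z^+$ to a cycle in the ball $B$, so $z$ and $z^+$ are homologous. They meet only in $C \cap C^+$. Therefore $z \cdot z = C \cdot C^+ = \lk(c,c^+) = q(c)$, as claimed.

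By the choice of $c$, we conclude that $z \cdot z=0$. Now let $Y := X \sm \Int(a \times R)$, which is a submanifold of both $X$ and $X'$. By excision, there is an exact sequence
\[ H_2(Y) \to H_2(X') \to H_2(\Delta \times \partial R,\, a \times \partial R) \cong \Z_2. \]
The cycle $z$ consists of one disk $\Delta \times \{\operatorname{pt}\}$ and a chain in $Y$, so it maps to the generator. Thus $H_2(X')$ is spanned by $z$ and by classes coming from $Y$. The latter have square zero, because $Y \subset X$ and $X = \#\, n\, S^2 \times S^2$ has even intersection form. Since $x \mapsto x \cdot x$ is additive mod~$2$, it vanishes on all of $H_2(X')$.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{thm:Main}
Let $K$ be a knot with $\Arf(K)=0$. If $K$ bounds a nullhomologous locally flat surface of genus $g$ in $W_n$, then $\sn(K) \leq n+g$. In particular,
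\[ \sn(K) \leq \gtop(K). \]
\end{theorem}
\begin{proof}
If $g>0$, then Construction~\ref{const:Surgery} and Proposition~\ref{prop:Even} produce a nullhomologous surface of genus $g-1$ in $W_{n+1}$ with boundary $K$. After $g$ such steps, we have a nullhomologous disk in $W_{n+g}$. The last assertion is the case $n=0$, since every surface in $D^4$ is nullhomologous.
\end{proof}

We end with two by-products of the argument.

\begin{remark}
If $\Sigma$ is smooth, then every step can be carried out smoothly. So the theorem also holds for the smooth stabilizing number and the smooth $4$--genus.
\end{remark}

\begin{remark}
The computation in the claim also recovers the known fact that the hypothesis $\Arf(K)=0$ is necessary~\cite{Robertello}. If $\Sigma \subset W_n$ is a nullhomologous disk, then the kernel $L$ of $H_1(\partial V;\Z_2) \to H_1(V;\Z_2)$ is a Lagrangian of $H_1(F;\Z_2)$. Each $c \in L$ bounds a mod~$2$ chain in $V$, which closes up to a cycle $z$ in $X$ with $q(c)=z \cdot z=0$.
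\end{remark}

\end{document}
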